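\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\e}{{\mathrm e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{\textsc{Exact asymptotics of word frequencies\\ in Simon's model with slowly fading memory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Simon's model when the $j$-th word is copied with probability proportional to $j^\alpha$. We show that the limiting law $\varphi$ of the number of occurrences of a word is a mixture of geometric distributions, identify the mixing measure, and deduce an asymptotic equivalent of $\varphi(\ell)$ for all values of the parameters. At criticality, $\varphi(\ell)\sim C\ell^{2/(9\alpha)-5/6}\exp(-\frac32(\pi/\alpha)^{2/3}\ell^{1/3})$. We then determine the exact range of $\ell$ in which $\varphi(\ell)$ gives a law of large numbers for a string of length $n$, and find Poisson limits at the edge of that range. The number of occurrences of the most frequent word grows like a power of $n$, like $(\ln n)^3$, or like $\ln n$, according to the regime.
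\end{abstract}

\section{Introduction}

In the model of Simon \cite{Simon}, a text is written one word at a time, and each word is either an innovation or a copy of an earlier word picked uniformly at random. This is one of the oldest mechanisms known to produce power laws. Cattuto, Loreto and Servedio \cite{CLS} proposed to bias the copies towards recent words, and Bertoin \cite{Be} studied the following version. Fix $p\in(0,1)$ and $\alpha>0$, and put $\bar p=1-p$. Given $w_1\ldots w_k$, the word $w_{k+1}$ is new with probability $p$, and for each $j\le k$ it is copied from $w_j$ with probability $\bar p\,j^\alpha/(1^\alpha+\cdots+k^\alpha)$. Let $\nu_n(\ell)$ be the number of distinct words which occur exactly $\ell$ times in $w_1\ldots w_n$, and set
$$\rho=\frac1{\bar p(1+\alpha)},\qquad b=\alpha\rho,\qquad \beta=\frac{1-b}{\rho}=\bar p(1+\alpha)-\alpha .$$

The main theorem of \cite{Be} states that, for fixed $\ell$, $\nu_n(\ell)/(np)$ converges in probability to
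\begin{equation}\label{E:phi}
\varphi(\ell)=\int_0^\infty\rho\e^{-\rho t}\,\PP(B(t)=\ell)\,\dd t .
\end{equation}
Here $B(t)$ is the number of individuals born up to time $t$ in a Crump-Mode-Jagers process, started from one ancestor, in which an individual of age $r$ begets children at rate $\e^{-br}$. The theorem also states that the tail $\bar\varphi(\ell)=\sum_{j>\ell}\varphi(j)$ is equivalent to a multiple of $\ell^{-1/\beta}$ when $b<1$, and that $\varphi$ has an exponential moment when $b>1$.

Baur and Bertoin \cite{BB} called \eqref{E:phi} the two-parameter Yule-Simon distribution, and obtained what are, to our knowledge, the best estimates so far. With the notation
$$c=\ln b-1+1/b\quad\text{if }b>1,\qquad c=0\quad\text{if }b\le1,$$
they proved that $\ln\bar\varphi(\ell)\sim-c\ell$ for $b>1$. In the critical case $b=1$, they showed that all the limit points of $-(\rho^2\ell)^{-1/3}\ln\bar\varphi(\ell)$ lie in $[2^{-1/3},20]$. They left the exact asymptotics open, and pointed out that no closed expression for $\varphi$ is known.

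Our main result gives an equivalent of the mass function itself in each regime, and tells exactly for which $\ell$ it describes a finite string. Put
$$\sigma=\frac{(\pi\rho)^{2/3}}2\quad\text{if }b=1,\qquad \sigma=\Big(\frac{\pi^2\rho^2}{2b^2}\Big)^{1/3}\quad\text{if }b>1.$$

\begin{theo}\label{T1}
\begin{enumerate}
\item[(i)] For fixed $\ell$, $\nu_n(\ell)/(np)\to\varphi(\ell)$ almost surely. For an arbitrary sequence $(\ell_n)$ in $\N=\{1,2,\ldots\}$,
$$\frac{\nu_n(\ell_n)}{np\,\varphi(\ell_n)}\to1\ \text{ in probability}\qquad\text{if and only if}\qquad n\varphi(\ell_n)\to\infty .$$
If $np\,\varphi(\ell_n)\to\lambda\in(0,\infty)$, then $\nu_n(\ell_n)$ converges in law to a Poisson variable with mean $\lambda$.
\item[(ii)] If $b<1$, then $\varphi(\ell)\sim C\,\ell^{-1-1/\beta}$ as $\ell\to\infty$.
\item[(iii)] If $b=1$, then $\varphi(\ell)\sim C\,\ell^{2\rho/9-5/6}\exp(-3\sigma\ell^{1/3})$.
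\item[(iv)] If $b>1$, then $\varphi(\ell)\sim C\,\ell^{-5/6}\exp(-c\ell-3\sigma\ell^{1/3})$.
\end{enumerate}
The constant $C=C(b,\rho)\in(0,\infty)$ is given in \eqref{E:C} below. Parts (ii--iv) hold for the law \eqref{E:phi} with arbitrary $b,\rho>0$.
\end{theo}

In particular, the constant sought in \cite{BB} exists and equals $\frac32\pi^{2/3}\approx3.22$. Part (iv) shows that a stretched exponential factor is also present throughout the regime $b>1$. Our second result concerns the number $M_n=\max\{\ell:\nu_n(\ell)>0\}$ of occurrences of the most frequent word.

\begin{theo}\label{T2}
\begin{enumerate}
\item[(i)] If $b<1$, then $n^{-\beta}M_n$ converges a.s. to a random variable in $(0,\infty)$.
\item[(ii)] If $b\ge1$, then $\sup_{\ell\geq1}|\PP(M_n\le\ell)-\exp(-np\,\bar\varphi(\ell))|\to0$.
\item[(iii)] If $b=1$, then $3\sigma M_n^{1/3}-\ln n-(\frac{2\rho}3-\frac12)\ln\ln n$ converges in law to a translate of the standard Gumbel distribution. In particular, $M_n/(\ln n)^3\to8\alpha^2/(27\pi^2)$ in probability.
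\item[(iv)] If $b>1$, then the sequence $cM_n-\ln n+3\sigma(c^{-1}\ln n)^{1/3}+\frac56\ln\ln n$ is tight.
\end{enumerate}
\end{theo}

Questions of this kind have been studied for models without fading memory. Brightwell and Luczak \cite{BL} proved concentration for the number of vertices of degree $\ell$ in the preferential attachment tree, in a range of $\ell$ which is optimal up to a logarithm. M\'ori \cite{Mori} treated the maximal degree of that tree, and Gu and Yuan \cite{GY} the largest percolation clusters of the random recursive tree, which corresponds to $\alpha=0$. The martingale argument for Theorem \ref{T2}(i) is of the same type as in \cite{Mori}.

The key to Theorem \ref{T1}(ii--iv) is that the generating function of $B(t)$ is a Pick function, that is, it maps the upper half-plane holomorphically into itself. The link between Pick functions and moment sequences is classical; see Liu and Pego \cite{LP}. We obtain the Pick property from a differential equation, and compute the representing measure by continuing the solution past its explosion time. This gives an exact formula for $\varphi$ (Proposition \ref{P1}).

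Section 2 collects bounds on the number of occurrences of one word. Section 3 derives the formula for $\varphi$. Section 4 compares the positions of repeated words with birth times in the branching process, with a multiplicative error, so that rare events can be transferred. The two theorems are proved in Section 5.

\section{Martingale bounds for the occurrences of a word}

We use the Markov pair introduced in \cite{Be}. If $w_j$ is new, let $N_j(k)$ be the number of $i\le k$ with $w_i=w_j$, and let the attraction $A_j(k)$ be the sum of $(i/k)^\alpha$ over these $i$. Both are zero if $w_j$ is not new. Write $(\F_k)$ for the natural filtration, and
$$d_k=\Big(\frac k{k+1}\Big)^\alpha=1-\frac\alpha k+O(k^{-2}),\qquad q_k=\frac{\bar p\,k^\alpha}{1^\alpha+\cdots+k^\alpha}=\frac1{\rho k}+O(k^{-2}).$$
For $k\ge j$ we have $N_j(k+1)=N_j(k)+\xi$ and $A_j(k+1)=d_kA_j(k)+\xi$, where, given $\F_k$, $\xi$ is a Bernoulli variable with mean $q_kA_j(k)$. Hence
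\begin{equation}\label{E:NA}
N_j(k)=A_j(k)+\sum_{i=j}^{k-1}(1-d_i)A_j(i),\qquad\text{where }0\le1-d_i\le\alpha/i .
\end{equation}
Put $\gamma_k=\prod_{i<k}(d_i+q_i)$, which is equivalent to a positive multiple of $k^\beta$. Then $W_j(k)=A_j(k)/\gamma_k$, $k\geq j$, is a nonnegative martingale, whose limit we denote by $W_j(\infty)$. Moreover, the inequality $1+x\le\e^x$ shows that $\exp(\delta N_j(k)+y_kA_j(k))$, $j\le k\le n$, is a supermartingale whenever the real numbers $\delta,y_j,\ldots,y_n$ satisfy
\begin{equation}\label{E:rec}
y_k=d_ky_{k+1}+q_k(\e^{\delta+y_{k+1}}-1),\qquad j\le k<n.
\end{equation}

For $x\ge1$, let $\Lambda(x)$ equal $x^\beta$, $(1+\ln x)^2$ or $1$, according as $b<1$, $b=1$ or $b>1$.

\begin{lemma}\label{L1}
There is $a>0$ such that for all $j\le n$ and $t\ge0$,
$$\E\big(\exp(aN_j(n)/\Lambda(n/j))\mid w_j\text{ is new}\big)\le\e,\qquad \E\big(\exp(aB(t)/\Lambda(\e^{\rho t}))\big)\le\e .$$
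\end{lemma}

\begin{proof}
Let $H(x)$ equal $x^\beta$, $1+\ln x$ or $1$ in the three respective cases, so that $1\le H\le\Lambda$. Since $q_i\gamma_i/\gamma_k=O(i^{-1}(i/k)^\beta)$, there is $C_0\ge1$ such that for all $k\le n$,
$$\sum_{i=k}^{n-1}\frac{q_i\gamma_i}{\gamma_k}\le C_0H(n/k),\qquad\sum_{i=k}^{n-1}\frac{q_i\gamma_i}{\gamma_k}H(n/i)^2\le C_0H(n/k)\Lambda(n/k).$$
Put $C_1=C_0+2$, $a=1/(C_0C_1^2)$ and $\delta=a/\Lambda(n/j)$, and solve \eqref{E:rec} with $y_n=0$. We claim that $\delta+y_k\le C_1\delta H(n/k)$ for $j\le k\le n$. Note that the right-hand side is at most $1$.

The claim holds for $k=n$. If it holds for all indices larger than $k$, then the bound $\e^x-1\le x+x^2$ on $[0,1]$ gives
$$\gamma_iy_i\le\gamma_{i+1}y_{i+1}+q_i\gamma_i\big(\delta+C_1^2\delta^2H(n/i)^2\big),\qquad k\le i<n .$$
Summing, we get $y_k\le\delta H(n/k)(C_0+C_0C_1^2\delta\Lambda(n/k))\le(C_0+1)\delta H(n/k)$, and the claim follows by induction. The first expectation is thus at most $\e^{\delta+y_j}\le\e$.

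By \cite[Lemma 1 and Corollary 1]{Be}, if $n/j\to\e^{\rho t}>1$ and $j\to\infty$, then the conditional law of $N_j(n)$ converges to that of $B(t)$. Fatou's lemma gives the second bound.
\end{proof}

When $b<1$, we also need to know that a large attraction is unlikely to be lost.

\begin{lemma}\label{L2}
Let $b<1$. There is $a_1>0$ such that for all $j\le k<n\le\infty$,
$$\PP\big(W_j(n)\le W_j(k)/4\mid\F_k\big)\le\exp(-a_1A_j(k)).$$
\end{lemma}

\begin{proof}
Since $\beta>0$, there is $C_2$ with $\sum_{i\ge k}q_i\gamma_i/\gamma_{i+1}^2\le C_2/\gamma_k$ for all $k$. Take $n$ finite and $u=\gamma_k/C_2$. Solve \eqref{E:rec} with $\delta=0$ and $y_n=-u/\gamma_n$, and write $y_i=-u_i/\gamma_i$. From $x-x^2/2\le1-\e^{-x}\le x$ we get
$$0\le u_i\le u_{i+1}\le u,\qquad u_i\ge u_{i+1}-\frac{q_i\gamma_i}{2\gamma_{i+1}^2}\,u^2 .$$
So $u_k\ge u/2$, and $\E(\e^{-uW_j(n)}\mid\F_k)\le\e^{-uW_j(k)/2}$. This extends to $n=\infty$ by bounded convergence. Markov's inequality yields the claim with $a_1=1/(4C_2)$.
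\end{proof}

\begin{cor}\label{C1}
Let $b<1$. Almost surely, $W_j(\infty)>0$ for every $j$ such that $N_j$ is unbounded, and $\sup_jW_j(\infty)>0$.
\end{cor}

\begin{proof}
If $w_j$ is new and $w_k=w_j$, then $A_j(k)\ge1$, and so $\PP(W_j(\infty)>0\mid\F_k)\ge1-\e^{-a_1}$. When $N_j$ is unbounded, this happens for infinitely many $k$. For every $k$, it happens for some $j\le k$. Both assertions now follow from L\'evy's zero-one law.
\end{proof}

\section{The limiting law as a mixture of geometric distributions}

In this section $b,\rho>0$ are arbitrary. For $|s|<1$, put
\begin{equation}\label{E:y}
g(t,s)=\E(s^{B(t)}),\qquad y(t,s)=\int_0^t\e^{-b(t-r)}(g(r,s)-1)\,\dd r .
\end{equation}
The children of the ancestor arrive according to a Poisson process, so the branching property gives $g=s\e^y$. This is the cluster equation of Hawkes and Oakes \cite{HO}. Thus, with a prime denoting the derivative in $t$,
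\begin{equation}\label{E:ode}
y'=s\e^y-1-by,\qquad y(0,s)=0 .
\end{equation}
We now use \eqref{E:ode} to define $y$ and $g=s\e^y$ for $s$ in the upper half-plane $\HH=\{\Im s>0\}$.

\begin{lemma}\label{L3}
For $s\in\HH$, the solution of \eqref{E:ode} exists for all $t\ge0$, is holomorphic in $s$, and satisfies $0\le\Im y(t,s)<\pi-\arg s$.
\end{lemma}

\begin{proof}
Let $\theta=\arg s\in(0,\pi)$ and $v=\theta+\Im y$. Then $v(0)=\theta$ and $v'=|g|\sin v-b(v-\theta)$. This derivative is positive when $v=\theta$ and negative when $v=\pi$. So $v$ stays in $[\theta,\pi)$ as long as the solution exists.

It follows that $\Im g>0$ and $\Re g\le|\cot\theta|\Im g$. The integral formula for $y$ in \eqref{E:y} remains valid, and gives $\Re y\le|\cot\theta|\Im y\le\pi|\cot\theta|$. Hence $g$ is bounded, and by the same formula so is $y$. There is no explosion, and holomorphy follows from the analytic dependence of solutions on parameters.
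\end{proof}

We next look for the boundary values of $\Im y$ at $s=\e^\delta$, $\delta>0$. The function $x\mapsto\e^{\delta+x}-1-bx$ is positive on $[0,\infty)$ if and only if $\delta>c$. In that case, the real solution of \eqref{E:ode} explodes at time
\begin{equation}\label{E:tau}
\tau(\delta)=\int_0^\infty\frac{\dd x}{\e^{\delta+x}-1-bx}.
\end{equation}
For $0<\delta\le c$ the solution is global, and we put $\tau(\delta)=\infty$.

To pass through the explosion we change the unknown. For $s\in\HH$, the function $z=1/\overline{g}$ takes values in $\HH$, has argument $\arg s+\Im y$, and solves
\begin{equation}\label{E:z}
z'=z-1-bz(\omega+\log z)
\end{equation}
with $\omega=\overline{\log s}$ and $z(0)=1/\bar s$. We regard \eqref{E:z} as an equation for functions with values in the closed half-plane $\overline\HH$, with $\arg z\in[0,\pi]$ and $0\log0=0$.

\begin{lemma}\label{L4}
A solution of \eqref{E:z} is determined by $\omega\in\C$ and $z(0)$, and its zeros are isolated. If $z_k$ are solutions on $[0,\infty)$ with parameters $\omega_k\to\omega$, and if $z_k(0)$ converges, then $z_k$ converges locally uniformly to a solution with parameter $\omega$.
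\end{lemma}

\begin{proof}
On bounded subsets of $\overline\HH$, the function $z\log z$ has modulus of continuity $O(r(1+|\ln r|))$, as one sees by integrating its derivative along a segment. Osgood's criterion gives uniqueness. At a zero we have $z'=-1$, so zeros are isolated.

For bounded $\omega$, the right-hand side of \eqref{E:z} is $O((1+|z|)\ln(\e+|z|))$. So the $z_k$ are uniformly bounded and equicontinuous on compact intervals. Every subsequential limit solves \eqref{E:z}, and uniqueness completes the proof.
\end{proof}

Let $\delta>c$, and let $s\to\e^\delta$ in $\HH$. By Lemma \ref{L4}, $z(\cdot,s)$ converges to the solution of \eqref{E:z} with $\omega=\delta$ and $z(0)=\e^{-\delta}$. Before time $\tau(\delta)$, this solution equals $\e^{-\delta-y(t,\e^\delta)}$ by uniqueness, so it reaches $0$ at time $\tau(\delta)$. This shows that there is a global solution
$$\zeta_\delta:[0,\infty)\to\overline\HH\quad\text{of \eqref{E:z} with }\omega=\delta\text{ and }\zeta_\delta(0)=0 .$$
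By Lemma \ref{L4} again, $\zeta_\delta$ also exists for $\delta=c$, and it depends continuously on $\delta\in[c,\infty)$.

For every $\delta>0$, and all $t$ outside a countable set depending on $\delta$, we have thus found the limit
\begin{equation}\label{E:Q}
Q(t,\delta):=\lim_{\HH\ni s\to\e^\delta}\Im y(t,s)=\begin{cases}0&\text{if }t<\tau(\delta),\\ \arg\zeta_\delta(t-\tau(\delta))&\text{if }t>\tau(\delta).\end{cases}
\end{equation}
The first case follows directly from continuous dependence in \eqref{E:ode}. Define
$$K(\delta)=\int_0^\infty\rho\e^{-\rho t}\arg\zeta_\delta(t)\,\dd t,\qquad\delta\ge c .$$
This function is continuous on $[c,\infty)$ by dominated convergence. It takes values in $(0,\pi]$, because $\zeta_\delta(t)\sim-t$ as $t\to0+$.

\begin{prop}\label{P1}
For every $\ell\ge1$,
\begin{equation}\label{E:mix}
\varphi(\ell)=\frac{\rho+b}{\pi}\int_c^\infty\e^{-\ell\delta-\rho\tau(\delta)}K(\delta)\,\dd\delta .
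\end{equation}
In particular, $\varphi$ is a mixture of geometric distributions. The law of $B(t)$ is also such a mixture, and therefore $\PP(B(t)=\ell)\le1/\ell$ for all $t\ge0$.
\end{prop}

\begin{proof}
Fix $t$. The function $y(t,\cdot)$ is holomorphic on the union of $\HH$ and the unit disc, and real on $(-1,1)$. By Lemma \ref{L3}, its imaginary part is bounded on $\HH$, so it is the Poisson integral of its boundary values. These vanish on $(-1,1)$, and also on the negative axis, since $\Im y<\pi-\arg s$. Consequently
\begin{equation}\label{E:stielt}
y(t,s)=y(t,0)+\frac1\pi\int_1^\infty\Big(\frac1{x-s}-\frac1x\Big)Q(t,\ln x)\,\dd x ;
\end{equation}
indeed, both sides have the same imaginary part on $\HH$ and agree at $s=0$. Comparing the coefficients of $s^\ell$ in \eqref{E:y} and \eqref{E:stielt} gives
$$\int_0^t\e^{-b(t-r)}\PP(B(r)=\ell)\,\dd r=\frac1\pi\int_0^\infty\e^{-\ell\delta}Q(t,\delta)\,\dd\delta .$$
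Integrate this against $\rho\e^{-\rho t}\dd t$. The left-hand side becomes $\varphi(\ell)/(\rho+b)$, and \eqref{E:mix} follows from \eqref{E:Q} and Tonelli's theorem.

By \eqref{E:stielt}, $g(t,\cdot)$ extends holomorphically to $\C\setminus[1,\infty)$ and is real on $(-\infty,1)$. It vanishes at $0$, and it maps $\HH$ into $\HH$ by Lemma \ref{L3}. Nevanlinna's representation of Pick functions (see \cite{Don}) then reads
$$g(t,s)=\kappa s+\int_{[1,\infty)}\Big(\frac1{x-s}-\frac1x\Big)\Pi(\dd x)$$
for some $\kappa\ge0$ and some positive measure $\Pi$. So $\PP(B(t)=\ell)=\kappa\mathbf 1_{\{\ell=1\}}+\int x^{-\ell-1}\Pi(\dd x)$. This is nonincreasing in $\ell$, whence the bound $1/\ell$.
\end{proof}

As a check, set $b=0$ in these formulas. Then $K=\pi$ and $\e^{-\tau(\delta)}=1-\e^{-\delta}$, and \eqref{E:mix} becomes the Yule-Simon mass function $\rho\mathrm B(\ell,\rho+1)$.

The behavior of $\varphi$ at infinity is now governed by that of $\tau$ near $c$. Put $h(x)=\e^x-1-x$ and $R(x)=1/h(x)-2/x^2+2/(3x)$; the latter is bounded on $[-1,1]$.

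\begin{lemma}\label{L5}
As $\eps\to0+$,
$$\tau(c+\eps)=t_b+o(1)+\begin{cases}(1-b)^{-1}\ln(1/\eps)&\text{if }b<1,\\ \pi(2\eps)^{-1/2}+\frac13\ln\eps&\text{if }b=1,\\ \pi b^{-1}(2/\eps)^{1/2}&\text{if }b>1,\end{cases}$$
where, with $x_b=1-1/b$,
\begin{align*}
t_b&=\frac{\ln(1-b)}{1-b}+\int_0^\infty\Big(\frac1{\e^x-1-bx}-\frac{\mathbf 1_{\{x<1\}}}{(1-b)x}\Big)\dd x&&\text{if }b<1,\\
t_b&=\frac{\ln2-8}3+\int_0^1R(x)\,\dd x+\int_1^\infty\frac{\dd x}{h(x)}&&\text{if }b=1,\\
bt_b&=\frac23\ln x_b-2-\frac2{x_b}+\int_{-x_b}^1R(x)\,\dd x+\int_1^\infty\frac{\dd x}{h(x)}&&\text{if }b>1.
\end{align*}
\end{lemma}

\begin{proof}
Let $b<1$ and $\eps'=\e^\eps-1$. The denominator in \eqref{E:tau} is $\eps'\e^x+\e^x-1-bx$. On $[0,1]$ it exceeds $\eps'+(1-b)x$ by a nonnegative amount which is $O(\eps'x+x^2)$. So the two reciprocals differ by a uniformly bounded function. We conclude by dominated convergence, since
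$$\int_0^1\frac{\dd x}{\eps'+(1-b)x}=\frac1{1-b}\ln\frac{1-b}\eps+o(1).$$

Let $b\ge1$. Translating the variable in \eqref{E:tau} by $c+\eps-\ln b=\eps-x_b$ gives
$$b\,\tau(c+\eps)=\int_{\eps-x_b}^\infty\frac{\dd x}{h(x)+\eps}.$$
The part of this integral over $[1,\infty)$ converges to $\int_1^\infty\dd x/h(x)$. On $[-1,1]$, put $u=x^2/2+\eps$ and $f=h-x^2/2$, and write
$$\frac1{h+\eps}=\frac1u-\frac{x^3}{6u^2}+R_\eps,\qquad R_\eps=-\frac{f-x^3/6}{u^2}+\frac{f^2}{u^2(h+\eps)} .$$
The function $R_\eps$ is uniformly bounded, and converges to $R$ except at $x=0$. For $b=1$ it remains to note that
$$\int_0^\eps\frac{\dd x}{h+\eps}\to1,\qquad\int_0^1\frac{\dd x}u=\frac\pi{\sqrt{2\eps}}-2+o(1),\qquad\int_0^1\frac{x^3\,\dd x}{6u^2}=\frac13\Big(\ln\frac1{2\eps}-1\Big)+o(1).$$
For $b>1$, replacing the lower limit by $-x_b$ costs $O(\eps)$, and
$$\int_{-x_b}^1\frac{\dd x}u=\pi\sqrt{\frac2\eps}-2-\frac2{x_b}+o(1),\qquad\int_{-x_b}^1\frac{x^3\,\dd x}{6u^2}=\int_{x_b}^1\frac{x^3\,\dd x}{6u^2}\to-\frac23\ln x_b .\qedhere$$
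\end{proof}

\section{Comparison of repeated words with branching populations}

We return to the string $w_1\ldots w_n$, and call the set of all positions of a given word a \emph{block}.

Blocks have the following continuous counterpart. Given $u\in(0,n]$, place each individual born at time $t$ in the branching process at the position $u\e^{\rho t}$. Let $I$ be the set of those positions which lie in $(0,n]$, so that $\#I=B(\rho^{-1}\ln(n/u))$. Let $\mu_n$ be the law of $I$ integrated over $u\in(0,n]$ with respect to Lebesgue measure. By \eqref{E:phi},
$$\mu_n(\#I=\ell)=n\varphi(\ell).$$
An individual at $x$ has children at positions $v>x$ with intensity $\rho^{-1}x^\alpha v^{-1-\alpha}\dd v$. So on sets $I=\{x_1<\cdots<x_\ell\}$, the measure $\mu_n$ has the Lebesgue density
$$D_n(I)=\prod_{m=2}^\ell\frac{x_1^\alpha+\cdots+x_{m-1}^\alpha}{\rho\,x_m^{1+\alpha}}\ \exp\Big(-\frac1b\sum_{m=1}^\ell\big(1-(x_m/n)^\alpha\big)\Big).$$

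Fix $\eta\in(0,1/2)$, and let $J\ge2$. We say that $\{x_1<\cdots<x_\ell\}$ is \emph{regular} if $x_1>J$ and $x_m\ge m^{1/\eta}$ for all $m$. The last condition means that the set has at most $v^\eta$ points in $(0,v]$, for every $v>0$.

\begin{lemma}\label{L6}
Fix $r\ge1$. Let $I_1,\ldots,I_r$ be disjoint regular subsets of $\{1,\ldots,n\}$, with union $\{i_1<\cdots<i_L\}$. Suppose that $n-rn^\eta-1\le n'\le n$, and that $0<x_1<\cdots<x_L\le n'$ satisfy $|x_m-i_m|\le m$ for all $m$. Put $I'_k=\{x_m:i_m\in I_k\}$. Then, as $J\to\infty$ and uniformly in all these data,
$$\PP(I_1,\ldots,I_r\text{ are blocks of }w_1\ldots w_n)=(1+o(1))\prod_{k=1}^rp\,D_{n'}(I'_k).$$
\end{lemma}

\begin{proof}
Regularity gives $m\le ri_m^\eta$. Hence $x_m/i_m=1+O(i_m^{\eta-1})$ and $i_m\ge\max(J,(m/r)^{1/\eta})$. As $(1-\eta)/\eta>1$, dominated convergence shows that
$$\Delta:=J^{2\eta-1}+\sum_{m=1}^Li_m^{\eta-1}\ln i_m$$
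tends to $0$ uniformly as $J\to\infty$. We show that the logarithms of the two sides differ by $O(\Delta)$.

The probability is a product of one conditional probability for each position. The $r$ minima of the sets contribute $p^r$.

Next consider the positions outside the union. Put $A(k)=\sum_{i_m\le k}(i_m/k)^\alpha$, which vanishes for $k\le J$ and is at most $rk^\eta$. A position $k+1\le n$ outside the union contributes $1-q_kA(k)$. Since $q_kA(k)=O(k^{\eta-1})$, the logarithm of the product of these factors is
\begin{align*}
-\sum_{k<n}q_kA(k)+O(\Delta)&=-\sum_{m=1}^L\sum_{k=i_m}^{n-1}q_k(i_m/k)^\alpha+O(\Delta)\\
&=-\frac1b\sum_{m=1}^L\big(1-(i_m/n)^\alpha\big)+O(\Delta).
\end{align*}
Replacing $i_m/n$ by $x_m/n'$ changes the $m$-th term by $O(i_m^{\eta-1})$. This accounts for the exponential factors of the densities.

Finally, let $\{j_1<\cdots<j_\ell\}$ be one of the $r$ sets, and put $S_m=j_1^\alpha+\cdots+j_m^\alpha$. For $m\ge2$, the position $j_m$ contributes
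$$\frac{\bar p\,S_{m-1}}{1^\alpha+\cdots+(j_m-1)^\alpha}=\frac{S_{m-1}}{\rho\,j_m^{1+\alpha}}\big(1+O(1/j_m)\big).$$
Replace each integer position by the corresponding real one. The denominators change the logarithm of the product by $O(\Delta)$. The numerators change it by at most a constant times
$$\sum_{k=1}^\ell j_k^{\eta-1}\sum_{m=k}^\ell\frac{j_k^\alpha}{S_m}.$$
For $m\le j_k$, use $S_m\ge(m-k+1)j_k^\alpha$. For $m>j_k$, use $S_m\ge\sum_{i\le m}i^{2\alpha}\ge m^{1+2\alpha}/(1+2\alpha)$. The inner sum is then $O(\ln j_k)$, and the total is $O(\Delta)$.
\end{proof}

We write $(x)_r=x(x-1)\cdots(x-r+1)$, and $\varphi(E)=\sum_{\ell\in E}\varphi(\ell)$ for $E\subset\N$.

\begin{cor}\label{C2}
Let $J=J_n\to\infty$ and $E_n\subset\N$, and let $\nu_n^*$ be the number of regular blocks with size in $E_n$. For fixed $r$, and $n'=n-\lceil rn^\eta\rceil$,
$$(1-o(1))\big(p\,\mu_{n'}(I\text{ is regular},\ \#I\in E_n)\big)^r\le\E\big((\nu_n^*)_r\big)\le(1+o(1))\big(np\,\varphi(E_n)\big)^r .$$
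\end{cor}

\begin{proof}
The factorial moment is the sum of the probabilities in Lemma \ref{L6} over all $r$-tuples of disjoint regular sets with sizes in $E_n$.

For the upper bound, apply the lemma with $n$ in place of $n'$, and integrate over $x_m\in(i_m-1,i_m]$. Different tuples give disjoint unit cubes in the space of $r$-tuples of subsets of $(0,n]$. The sum is therefore at most $(1+o(1))(p\,\mu_n(\#I\in E_n))^r$.

For the lower bound, start from $r$ regular subsets of $(0,n']$ with sizes in $E_n$. They are disjoint outside a null set. Their union $x_1<\cdots<x_L$ has $L\le rn^\eta$ points. Move $x_m$ to
$$i_m=\lceil x_m\rceil+m-1 .$$
Then $i_1<\cdots<i_L\le n$ and $0\le i_m-x_m\le m$. We thus obtain $r$ disjoint regular sets of integers to which Lemma \ref{L6} applies. The preimage of a given tuple of integer sets lies in a unit cube, so its volume is at most $1$. Summing over tuples gives the claim.
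\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We begin with the asymptotics of $\varphi$, which are needed for the other statements. The constant in Theorem \ref{T1} is
\begin{equation}\label{E:C}
C=\frac{\rho+b}\pi\,K(c)\,\e^{-\rho t_b}\times\begin{cases}\Gamma(1+1/\beta)&\text{if }b<1,\\ (4\pi/3)^{1/2}\sigma^{1/2-\rho/3}&\text{if }b=1,\\ (4\pi\sigma/3)^{1/2}&\text{if }b>1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}(ii--iv)]
Put $\delta=c+\eps$ in \eqref{E:mix}. For each $\eps_0>0$, the range $\eps>\eps_0$ contributes $O(\e^{-(c+\eps_0)\ell})$, which is negligible compared with the equivalents found below. Since $K$ is continuous and positive at $c$, we may replace $K(\delta)$ by $K(c)$, and $\e^{-\rho\tau(\delta)}$ by its equivalent from Lemma \ref{L5}.

For $b<1$ that equivalent is $\e^{-\rho t_b}\eps^{1/\beta}$, and (ii) follows from $\int_0^\infty\e^{-\ell\eps}\eps^{1/\beta}\dd\eps=\Gamma(1+1/\beta)\ell^{-1-1/\beta}$.

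For $b\ge1$ it is $\e^{-\rho t_b}\eps^{-\chi}\exp(-2\sigma^{3/2}\eps^{-1/2})$, where $\chi=\rho/3$ if $b=1$ and $\chi=0$ if $b>1$. The substitution $\eps=\sigma\ell^{-2/3}v$ gives
$$\int_0^\infty\eps^{-\chi}\e^{-\ell\eps-2\sigma^{3/2}\eps^{-1/2}}\dd\eps=(\sigma\ell^{-2/3})^{1-\chi}\int_0^\infty v^{-\chi}\e^{-\sigma\ell^{1/3}(v+2v^{-1/2})}\dd v .$$
The function $v+2v^{-1/2}$ has its unique minimum $3$ at $v=1$, where its second derivative is $3/2$. By Laplace's method, the display is equivalent to $(4\pi/3)^{1/2}\sigma^{1/2-\chi}\ell^{2\chi/3-5/6}\e^{-3\sigma\ell^{1/3}}$. This proves (iii) and (iv).
\end{proof}

The next lemma shows that irregular sets can be discarded. From now on, $n$ may tend to infinity along a subsequence.

\begin{lemma}\label{L7}
Let $E_n\subset\N$ be such that $\lambda_n=np\,\varphi(E_n)$ is bounded away from $0$. If $b<1$, assume also that $E_n=\{\ell_n\}$, where $\ell_n$ is bounded or tends to infinity. Then one can choose $\eta\in(0,1/2)$ and $J_n\to\infty$ such that both of the following are $o(\lambda_n)$:
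\begin{itemize}
\item the expected number of irregular blocks with size in $E_n$;
\item $\sup_{n'\le n}\mu_{n'}(I\text{ is irregular},\ \#I\in E_n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be either the intensity measure of the blocks of $w_1\ldots w_n$, or $\mu_{n'}$ for some $n'\le n$. In both cases $\mathfrak m(\min I\le v)\le v$.

\medskip\noindent\emph{The case $b\ge1$.} Take $\eta=1/3$ and $J=(\ln n)^{12}$. An irregular set then satisfies $\#I>(\ln n)^4$ or $\min I\le J$. Treating the sets with $\min I<1/n$ separately, we get from Lemma \ref{L1}
\begin{equation}\label{E:m}
\mathfrak m(\min I\le v,\ \#I\ge\ell)\le1/n+v\exp\big(1-a\ell/\Lambda(n^2)\big).
\end{equation}
As $\Lambda(n^2)=O((\ln n)^2)$, the choice $v=n$ shows that the sets with $\#I>(\ln n)^4$ have mass $o(1)$.

The sets with $\min I\le J$ have mass at most $J$, which is $o(\lambda_n)$ along those $n$ for which $\lambda_n\ge\sqrt n$. If $\lambda_n<\sqrt n$, then $\varphi(\min E_n)\le1/(p\sqrt n)$. Theorem \ref{T1}(iii--iv) then forces $\min E_n\ge a'\Lambda(n^2)\ln n$ for some constant $a'>0$. By \eqref{E:m}, the relevant mass is at most $1/n+\e Jn^{-aa'}=o(1)$.

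\medskip\noindent\emph{The case $b<1$.} Write $\ell=\ell_n$. An irregular set of size $\ell$ has $\min I\le\max(J,\ell^{1/\eta})$. If $\ell$ is bounded, then $\lambda_n$ is of order $n$, and $J=\ln n$ works for any $\eta$.

Suppose that $\ell\to\infty$. By Theorem \ref{T1}(ii), $\ell=O(n^{\beta/(1+\beta)})$. Since $\beta<1$, we can pick $\eta\in(\beta/(1+\beta),1/2)$. Then
\begin{equation}\label{E:range}
\ell=o(n^\beta),\qquad\ell^{1/\eta}=o(n),\qquad\theta:=\max(0,1/\eta-1/\beta)<1 .
\end{equation}
Fix $\theta'\in(\theta,1)$. We show that both quantities in the statement are $o(1)$.

For fixed $j$, Corollary \ref{C1} shows that almost surely $N_j(n)$ is either bounded or at least of order $n^\beta$. Hence $\PP(N_j(n)=\ell)\to0$. So we can choose $J=J_n\le\ell^{\theta'}$, tending to infinity so slowly that $\sum_{j\le J}\PP(N_j(n)=\ell)\to0$.

Consider now an irregular block of size $\ell$ with minimum $j>J$. There is $k<\ell^{1/\eta}$ with $N_j(k)>k^\eta$. By \eqref{E:NA}, there is then $i\in[j,k]$ with $A_j(i)>a_0i^\eta$, where $a_0=1/(1+\alpha/\eta)$. By monotonicity in $i$,
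$$i^\eta(n/i)^\beta\ge\min\big(n^\beta,\ \ell\,(n/\ell^{1/\eta})^\beta\big),$$
and the right-hand side is much larger than $\ell$ by \eqref{E:range}. As $A_j(n)\le\ell$, it follows for large $n$ that $W_j(n)\le W_j(i)/4$. By Lemma \ref{L2}, the expected number of such blocks is at most $\sum_{j>J}\sum_{i\ge j}\exp(-a_1a_0i^\eta)=o(1)$.

We turn to $\mu_{n'}$. By the last assertion of Proposition \ref{P1}, the sets of size $\ell$ with $\min I\le\ell^{\theta'}$ have mass at most $\ell^{\theta'-1}=o(1)$. For the others, we use that $\Xi=\sup_{t\ge0}\e^{-(1-b)t}B(t)$ has finite moments of all orders \cite[Corollary 2]{Be}. If a set of size $\ell$ with minimum $u>\ell^{\theta'}$ is irregular, then $\Xi\,(v/u)^\beta>v^\eta$ for some $v\in[u,\ell^{1/\eta}]$. This implies $\Xi^{1/\beta}>u\ell^{-\theta}$. The mass of these sets is thus at most
$$\int_{\ell^{\theta'}}^\infty\PP\big(\Xi^{1/\beta}>u\ell^{-\theta}\big)\,\dd u=O\big(\ell^{\theta'-k(\theta'-\theta)}\big)$$
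for every $k>1$, which is $o(1)$ when $k$ is large enough.
\end{proof}

\begin{prop}\label{P2}
Let $E_n$ be as in Lemma \ref{L7}, and put $\nu_n(E_n)=\sum_{\ell\in E_n}\nu_n(\ell)$. Then $\E(\nu_n(E_n))\sim\lambda_n$. If $\lambda_n\to\infty$, then $\nu_n(E_n)/\lambda_n\to1$ in probability. If $\lambda_n\to\lambda\in(0,\infty)$, then $\nu_n(E_n)$ converges in law to a Poisson variable with mean $\lambda$.
\end{prop}

\begin{proof}
Choose $\eta$ and $J_n$ as in Lemma \ref{L7}. Then $\E(\nu_n(E_n)-\nu_n^*)=o(\lambda_n)$. Since $p\,\mu_{n'}(\#I\in E_n)=\lambda_nn'/n$, Corollary \ref{C2} gives $\E((\nu_n^*)_r)\sim\lambda_n^r$ for every $r$. The first limit theorem follows from Chebyshev's inequality, and the second from the method of factorial moments.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Every subsequence of $(\ell_n)$ has a further subsequence which is bounded or tends to infinity. So Proposition \ref{P2} gives the Poisson limit, and the sufficiency of the condition $n\varphi(\ell_n)\to\infty$.

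If this condition fails, then $\lambda_n=np\,\varphi(\ell_n)$ converges to some $\lambda<\infty$ along a subsequence. If $\lambda>0$, the ratio $\nu_n(\ell_n)/\lambda_n$ has a nondegenerate limit. If $\lambda=0$, the ratio is either $0$ or at least $1/\lambda_n$. In neither case can it converge to $1$.

For the almost sure convergence, join each copied position to the position it was copied from. The blocks are the trees of the resulting forest, which is a function of $n-1$ independent choices. Changing one choice moves one subtree, and so changes $\nu_n(\ell)$ by at most $2$. McDiarmid's bounded differences inequality \cite{McD} gives
$$\PP\big(|\nu_n(\ell)-\E(\nu_n(\ell))|>\eps n\big)\le2\e^{-\eps^2n/2}.$$
As $\E(\nu_n(\ell))\sim np\,\varphi(\ell)$, the Borel-Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Put $W_j^*=\sup_{k\geq j}W_j(k)$. By \eqref{E:NA}, $N_j(n)/\gamma_n$ converges to $(1+\alpha/\beta)W_j(\infty)$, and is bounded by a constant multiple of $W_j^*$, uniformly in $j$ and $n$. Since $A_j\le N_j$, Lemma \ref{L1} and Doob's inequality give $\E((W_j^*)^k)=O(j^{-\beta k})$ for every $k>1$. Taking $k>1/\beta$, we see that $W_j^*\to0$ a.s. Therefore $M_n/\gamma_n$ converges a.s. to $(1+\alpha/\beta)\max_jW_j(\infty)$. This limit is finite, and it is positive by Corollary \ref{C1}.

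(ii) It is enough to show that $\PP(M_n\le\ell_n)\to\e^{-\lambda}$ whenever $np\,\bar\varphi(\ell_n)\to\lambda\in[0,\infty]$ along a subsequence. For $\lambda>0$, this is Proposition \ref{P2} with $E_n=\{\ell>\ell_n\}$.

For $\lambda=0$, fix $\eps\in(0,1)$, and let $\ell_n'$ be the largest integer with $np\,\bar\varphi(\ell_n')\ge\eps$. Then $\ell_n'\le\ell_n$ eventually. By Theorem \ref{T1}(iii--iv), the ratios $\bar\varphi(\ell)/\bar\varphi(\ell+1)$ are bounded by some constant $C_3$, so $np\,\bar\varphi(\ell_n')\le C_3\eps$. The previous case gives $\liminf\PP(M_n\le\ell_n)\ge\e^{-C_3\eps}$, and we let $\eps\to0$.

(iii) Summing the equivalent in Theorem \ref{T1}(iii) yields
$$\bar\varphi(\ell)\sim\frac C\sigma\,\ell^{2\rho/9-1/6}\,\e^{-3\sigma\ell^{1/3}} .$$
So $np\,\bar\varphi(\ell_n)\to\e^{-x}$ whenever
$$3\sigma\ell_n^{1/3}=\ln n+\Big(\frac{2\rho}3-\frac12\Big)\ln\frac{\ln n}{3\sigma}+\ln\frac{pC}\sigma+x+o(1).$$
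The Gumbel limit follows from (ii). For the last assertion, note that $\rho=1/\alpha$ when $b=1$, so that $(3\sigma)^{-3}=8\alpha^2/(27\pi^2)$.

(iv) By Theorem \ref{T1}(iv), $\bar\varphi(\ell)\sim\varphi(\ell)/(\e^c-1)$. Hence, by (ii), the sequence
$$cM_n+3\sigma M_n^{1/3}+\tfrac56\ln M_n-\ln n$$
is tight. In particular, $M_n-c^{-1}\ln n$ is of order at most $(\ln n)^{1/3}$ in probability. It follows that $M_n^{1/3}-(c^{-1}\ln n)^{1/3}\to0$ and $\ln M_n-\ln\ln n\to-\ln c$ in probability, which gives the claim.
\end{proof}

We end with two limitations. The factor $K(c)$ in \eqref{E:C} is defined through the scalar equation \eqref{E:z}, and we have no elementary expression for it. Also, the family considered in \cite{BB} includes parameters $b<0$, which do not arise for fading memory. Lemma \ref{L3} uses the sign of $b$ in an essential way, and those parameters are not covered here.

\begin{thebibliography}{99}

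\bibitem{BB} E. Baur and J. Bertoin. On a two-parameter Yule-Simon distribution. arXiv:2001.01486, 2020.

\bibitem{Be} J. Bertoin. A version of Herbert A. Simon's model with slowly fading memory and its connections to branching processes. \emph{J. Stat. Phys.} 176 (2019). Statements are numbered as in arXiv:1901.08311.

\bibitem{BL} G. Brightwell and M. Luczak. Vertices of high degree in the preferential attachment tree. \emph{Electron. J. Probab.} 17 (2012), no. 14, 1--43.

\bibitem{CLS} C. Cattuto, V. Loreto and V. D. P. Servedio. A Yule-Simon process with memory. \emph{Europhys. Lett.} 76 (2006), 208--214.

\bibitem{Don} W. F. Donoghue, Jr. \emph{Monotone Matrix Functions and Analytic Continuation}. Springer, 1974.

\bibitem{GY} C. Gu and L. Yuan. Size distribution of clusters in site-percolation on random recursive tree. arXiv:2408.12515, 2024.

\bibitem{HO} A. G. Hawkes and D. Oakes. A cluster process representation of a self-exciting process. \emph{J. Appl. Probab.} 11 (1974), 493--503.

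\bibitem{LP} J.-G. Liu and R. L. Pego. On generating functions of Hausdorff moment sequences. \emph{Trans. Amer. Math. Soc.} 368 (2016), 8499--8518.

\bibitem{McD} C. McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press, 1989.

\bibitem{Mori} T. F. M\'ori. The maximum degree of the Barab\'asi-Albert random tree. \emph{Combin. Probab. Comput.} 14 (2005), 339--348.

\bibitem{Simon} H. A. Simon. On a class of skew distribution functions. \emph{Biometrika} 42 (1955), 425--440.

\end{thebibliography}
\end{document}
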